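\documentclass{amsart}
\title[Maximal surfaces with two ends and their cousins]{%
  A short construction of maximal surfaces\\
  with two ends and arbitrary genus\\
  and of their cousins in de Sitter 3-space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{remark}
\newtheorem*{introdefinition}{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\boldsymbol{Z}}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
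\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cmcone}{\mbox{CMC-$1$}}

\begin{document}
\begin{abstract}
Fujimori, Rossman, Umehara, Yamada and Yang found complete maxfaces in
Minkowski $3$-space with two ends and any positive genus, counted their
swallowtails and cuspidal cross caps, and deformed them to complete
\cmcone{} faces in de Sitter $3$-space. We give a short proof of their
theorem, including its embeddedness assertions. On the curve
$u^{2k+2}+v^2=1$, the Gauss map of these surfaces is a monomial $cu^k$.
A single real equation for $c$ solves the period problems in both spaces,
and one asymptotic formula gives both completeness and embeddedness in
de Sitter space.
\end{abstract}
\maketitle

\section*{Introduction}

A complete spacelike surface with zero mean curvature in the Minkowski
$3$-space $\R^3_1$ must be a plane \cite{C,CY}, so the global theory of
maximal surfaces has to admit singular points. For this purpose, Umehara
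and Yamada \cite{UY} introduced \emph{maxfaces}, which arise by
projecting null holomorphic immersions in $\C^3$. Their counterparts with
mean curvature one in de Sitter $3$-space $S^3_1$ are the
\emph{\cmcone{} faces} of Fujimori \cite{F}, which arise from null
holomorphic immersions in $\SL_2\C$. For both classes, we use the
following terminology from \cite{UY,F,FRUYY}:

\begin{introdefinition}
A maxface or a \cmcone{} face is \emph{complete} if its induced metric
$ds^2$ agrees with a complete Riemannian metric outside a compact subset
of the domain. It is \emph{embedded} (in the wider sense) if it is an
embedding over the complement of a compact subset of the ambient space.
\end{introdefinition}

Kim and Yang \cite{KY} found a complete embedded maxface of genus one with
two ends. Fujimori, Rossman, Umehara, Yamada and Yang extended it to a
family containing every positive genus. Our purpose is to give a simple
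proof of their main theorem, which we now state. We regard $\R^3_1$ as
the tangent space of $S^3_1\subset\R^4_1$ at $e_3=(0,0,0,1)$.

\begin{introtheorem}[\cite{FRUYY}]\label{thm:main}
For each integer $k\geq1$ there is a twice-punctured compact Riemann
surface $M_k$, whose genus is $k$ for odd $k$ and $k/2$ for even $k$, with
the following properties.
\begin{enumerate}
\item There is a complete maxface $f_k\colon M_k\to\R^3_1$ which has
exactly $4(k+1)$ swallowtails and $4(k+1)$ cuspidal cross caps for odd
$k$, and exactly $2(k+1)$ of each for even $k$. The genus one maxfaces
$f_1$ and $f_2$ are embedded and are not congruent.
\item For some $\varepsilon>0$, there are complete \cmcone{} faces
$f_{k,t}\colon M_k\to S^3_1$ $(0<|t|<\varepsilon)$ which deform $f_k$, in
the sense that $(f_{k,t}-e_3)/t$ extends real analytically to
$(-\varepsilon,\varepsilon)\times M_k$ and equals $f_k$ at $t=0$. They are
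embedded when $k=1$ or $2$.
\end{enumerate}
\end{introtheorem}

Here $(f_{k,t}-e_3)/t$ is a surface of mean curvature $|t|$ in a de Sitter
space of curvature $t^2$, and this space tends to $\R^3_1$ as $t\to0$.

The proof in \cite{FRUYY} first constructs $f_k$ on the curve
$w^{k+1}=z(z^2-1)^k$. It then solves a second period problem in $S^3_1$,
adapting the reflection method of Rossman, Umehara and Yamada \cite{RUY}.
Three reflections are lifted to the universal cover, and the three
associated matrices are moved into $\SU_{1,1}$. The last of them requires
an inequality, which is obtained by computing the monodromy at both ends
and expanding to second order in $t$. Fujimori, Gaber Mohamed and Pember
\cite{FGP} later recast this method as a general deformation theorem under
a non-degeneracy hypothesis. Other maxfaces of high genus have since been
constructed by Bardhan, Biswas and Kumar \cite{BBK} and by Chen, Dhochak,
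Kumar and Mohanty \cite{CDKM}.

Our proof rests on three observations:
\begin{itemize}
\item The same maxfaces can be written on the curve $u^{2k+2}+v^2=1$, with
Gauss map $cu^k$. This curve retracts onto a graph whose edges are
permuted transitively by one symmetry. So only one matrix, the transport
along one edge, has to be put into $\SU_{1,1}$.
\item The condition for this is $c^2=B(t)/A(t)$, where $A(0)$ and $B(0)$
are the integrals of $u^{2k}du/v$ and $du/v$ along that edge. Comparing the
integrands gives $0<A(0)<B(0)$. This solves the period problem in $S^3_1$,
and $f_k$ is then simply the derivative of $f_{k,t}$ at $t=0$. The same
inequality is all that is needed to count the singular points.
\item After a diagonal gauge transformation, the equation for the null
lift has a simple pole at each end. Its leading term yields completeness
and embeddedness directly, without the general theory of ends of
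\cmcone{} faces.
\end{itemize}

Several ingredients are borrowed. The parameter $t$ and the use of periods
as the first-order term of the monodromy come from \cite{UY-deform,RUY}.
The use of a reflection to restrict the form of a matrix comes from
\cite{RUY}. The constant $c$ is the L\'opez--Ros parameter \cite{LR}, and
varying it amounts to a diagonal conjugation, which is also the last step
in solving the period problem in \cite{FRUYY}. The Frobenius method has
been applied to ends of \cmcone{} surfaces since \cite{UY-ann}; see
\cite{FR} for an instance in $S^3_1$. The only results we quote, however,
are the four standard facts in Section~\ref{sec:prelim}.

We construct $f_k$ and $f_{k,t}$ in Section~\ref{sec:construct}, and prove
the two parts of Theorem~\ref{thm:main} in Sections~\ref{sec:first} and
\ref{sec:second}. The appendix, which the proof does not use, identifies
our $f_k$ with the maxfaces of \cite{FRUYY}.

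\section{Preliminaries}\label{sec:prelim}

We write a point of the Minkowski $4$-space $\R^4_1$ as a Hermitian matrix
\[
 X=\begin{pmatrix}x_0+x_3&x_1+ix_2\\ x_1-ix_2&x_0-x_3\end{pmatrix},
 \qquad \langle X,X\rangle=-\det X .
\]
Then $S^3_1=\{\det X=-1\}$, $e_3=\diag(1,-1)$ and $\R^3_1=\{x_3=0\}$. The
identity matrix is denoted by $e_0$. The group
$\SU_{1,1}=\{P\in\SL_2\C\,;\,Pe_3P^*=e_3\}$ consists of those
$P\in\SL_2\C$ with $P_{22}=\overline{P_{11}}$ and
$P_{21}=\overline{P_{12}}$.

Let $G$ be a non-constant holomorphic function and $\eta$ a holomorphic
$1$-form without zeros on a Riemann surface $M$, and set
\begin{equation}\label{eq:psi}
 \Psi:=\begin{pmatrix}G&-G^2\\1&-G\end{pmatrix}\eta .
\end{equation}
The first fact is the Weierstrass-type representation, with the sign of
$x_0$ reversed.

\begin{fact}[{\cite[Theorem 2.6]{UY}}]\label{fact:max}
Suppose that $f\colon M\to\R^3_1$ satisfies $df=\Psi e_3+e_3\Psi^*$, that
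is,
\begin{equation}\label{eq:weier}
 dx_0=2\Re(G\eta),\qquad d(x_1+ix_2)=G^2\eta+\bar\eta .
\end{equation}
Then $f$ is a maxface with induced metric $ds^2=(1-|G|^2)^2|\eta|^2$ and
singular set $\{|G|=1\}$.
\end{fact}

\begin{fact}[{\cite[Theorem 3.1]{UY}, \cite[Theorem 2.4]{FSUY}}]
\label{fact:sing}
For $f$ as in Fact~\ref{fact:max}, set $\alpha:=dG/(G^2\eta)$ and
$\beta:=G\,d\alpha/dG$. A singular point of $f$ is
\begin{enumerate}
\item a cuspidal edge if and only if $\Re\alpha\neq0$ and $\Im\alpha\neq0$,
\item a swallowtail if and only if $\alpha\in\R\setminus\{0\}$ and
      $\Re\beta\neq0$,
\item a cuspidal cross cap if and only if $\alpha\in i\R\setminus\{0\}$
      and $\Im\beta\neq0$.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Proposition 1.7]{F}}]\label{fact:cmc}
Let $F$ be a holomorphic immersion of a Riemann surface into $\SL_2\C$
with $\det dF=0$, and let $f=Fe_3F^*$. If $ds^2=-\det df$ is not
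identically zero, then $f$ is a \cmcone{} face.
\end{fact}

The last fact is the theorem of Frobenius, stated at infinity.

\begin{fact}[{\cite[Chapter 4, Theorem 4.1]{CL}}]\label{fact:frob}
Let $R(u)$ be a $2\times2$ matrix function holomorphic at $u=\infty$.
Suppose that $R(\infty)=U_0\diag(\nu_1,\nu_2)U_0^{-1}$ with
$\nu_1-\nu_2\notin\Z$. Then $u\,dY/du=RY$ has a fundamental solution
$U(u)\diag(u^{\nu_1},u^{\nu_2})$, where $U$ is holomorphic at $\infty$ and
$U(\infty)=U_0$.
\end{fact}

\section{Construction of the surfaces}\label{sec:construct}

\subsection{The Riemann surface}
Fix $k\geq1$, set $n:=k+1$, and consider the smooth curve
\[
 M:=\{(u,v)\in\C^2\,;\,u^{2n}+v^2=1\}.
\]
It is a double cover of the $u$-plane with $2n$ branch points, so its genus
is $k$. It has two ends $E_\pm$, which lie over $\{|u|>1\}$ and are given by
\begin{equation}\label{eq:ends}
 v=\pm iu^n\sqrt{1-u^{-2n}} .
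\end{equation}
Let $\gamma$ be the half of the real oval $M\cap\R^2$ on which $u\geq0$,
oriented from $o_+:=(0,1)$ to $o_-:=(0,-1)$. We use the two symmetries
\[
 \kappa(u,v):=(\zeta u,-v),\qquad \mu(u,v):=(\bar u,-\bar v)
 \qquad(\zeta:=e^{\pi i/n}).
\]
Note that $\mu\circ\gamma$ is $\gamma$ with the opposite orientation.

\begin{lemma}\label{lem:paths}
Every path in $M$ with both endpoints in $\{o_+,o_-\}$ is homotopic, with
fixed endpoints, to a product of the arcs $\kappa^j\circ\gamma$
$(0\leq j<2n)$ and their inverses.
\end{lemma}
\begin{proof}
The map $v\colon M\to\C$ is a $2n$-sheeted covering, branched only at
$o_\pm$, which are the only points over $\pm1$. The preimage of $[-1,1]$
is the graph with vertices $o_\pm$ and edges $\kappa^j\circ\gamma$. Retract
$\C$ onto $[-1,1]$ by moving each point straight to the nearest point of
this segment. A moving point cannot meet $\pm1$ before the final time, so
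this homotopy lifts to a deformation retraction of $M$ onto the graph.
\end{proof}

\subsection{The Weierstrass data}
The form $du/v=-dv/(nu^{2n-1})$ is holomorphic and has no zeros on $M$. For
$c>0$, we take
\begin{equation}\label{eq:data}
 G:=cu^k,\qquad \eta:=\frac{i}{c}\,\frac{du}{v},\qquad\text{so that}\qquad
 \Psi=i\begin{pmatrix}u^k&-cu^{2k}\\ 1/c&-u^k\end{pmatrix}\frac{du}{v}.
\end{equation}
By \eqref{eq:ends},
\begin{equation}\label{eq:height}
 G\eta=\frac{\pm1}{\sqrt{1-u^{-2n}}}\,\frac{du}{u}\qquad\text{on }E_\pm .
\end{equation}

For $t\in\R$ and a path $\delta$ in $M$, solve
\begin{equation}\label{eq:ode}
 dF=t\Psi F
\end{equation}
along $\delta$ with initial value $e_0$, and let $P(\delta)$ be the final
value. It lies in $\SL_2\C$ because $\Psi$ is trace-free, and it depends
only on the homotopy class of $\delta$. For $\delta_1$ followed by
$\delta_2$, the final value is $P(\delta_2)P(\delta_1)$.

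Set $D:=\diag(\zeta^k,1)$. Since
$\kappa^*(du/v)=-\zeta\,du/v=\zeta^{-k}du/v$, we have
$\kappa^*\Psi=D\Psi D^{-1}$. Also $\mu^*\Psi=\overline\Psi$. Hence
\begin{equation}\label{eq:sym}
 P(\kappa\circ\delta)=DP(\delta)D^{-1},\qquad
 P(\mu\circ\delta)=\overline{P(\delta)} .
\end{equation}

\subsection{The period problem}

\begin{proposition}\label{prop:period}
There are $\varepsilon>0$ and a real analytic function $c(t)>1$
$(|t|<\varepsilon)$ such that, for $c=c(t)$, we have
$P(\delta)\in\SU_{1,1}$ whenever both endpoints of $\delta$ lie in
$\{o_+,o_-\}$.
\end{proposition}
\begin{proof}
Conjugation by $D$ preserves $\SU_{1,1}$. So by Lemma~\ref{lem:paths} and
\eqref{eq:sym}, it is enough to treat $\delta=\gamma$.

Since $\mu$ reverses $\gamma$, \eqref{eq:sym} gives
$\overline{P(\gamma)}=P(\gamma)^{-1}$. Thus the diagonal entries of
$P(\gamma)$ are conjugate to each other, and the other two entries are
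purely imaginary. Moreover, $P(\gamma)$ is analytic in $t$, with
$P(\gamma)=e_0+t\int_\gamma\Psi+O(t^2)$. Finally $\Psi$, and therefore
$P(\gamma)$, is obtained from its value for $c=1$ by conjugation with
$\diag(c,1)$. It follows that
\[
 P(\gamma)=\begin{pmatrix}q(t)&-it\,cA(t)\\[2pt]
                          it\,B(t)/c&\overline{q(t)}\end{pmatrix},
\]
where $A$ and $B$ are real-valued analytic functions independent of $c$,
and
\[
 A(0)=\int_\gamma u^{2k}\,\frac{du}{v},\qquad
 B(0)=\int_\gamma\frac{du}{v}.
\]
Along $\gamma$, the coordinate $u$ increases from $0$ to $1$ while $v>0$,
and returns to $0$ while $v<0$. So $du/v$ is positive on $\gamma$, and
$0<A(0)<B(0)$. For small $|t|$ we can therefore set
\[
 c(t):=\sqrt{B(t)/A(t)}>1 .
\]
With $c=c(t)$ we have $cA=B/c$, which means that $P(\gamma)\in\SU_{1,1}$.
\end{proof}

From now on $c=c(t)$. For $p\in M$, choose a path $\delta$ from $o_+$ or
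from $o_-$ to $p$, and define
\[
 f_{k,t}(p):=P(\delta)\,e_3\,P(\delta)^*\in S^3_1 .
\]
By Proposition~\ref{prop:period}, another choice of $\delta$ multiplies
$P(\delta)$ on the right by an element of $\SU_{1,1}$. Hence $f_{k,t}$ is
well-defined on $M$. It is real analytic in $(t,p)$, and it satisfies
\begin{equation}\label{eq:df}
 f_{k,0}=e_3,\qquad df_{k,t}=t\,(\Psi f_{k,t}+f_{k,t}\Psi^*).
\end{equation}
Thus $(f_{k,t}-e_3)/t$ extends real analytically across $t=0$, where its
value is
\begin{equation}\label{eq:fk}
 f_k:=\left.\frac{\partial}{\partial t}\right|_{t=0}f_{k,t}\colon
 M\longrightarrow T_{e_3}S^3_1=\R^3_1 .
\end{equation}
Differentiating \eqref{eq:df} at $t=0$ gives $df_k=\Psi e_3+e_3\Psi^*$. By
Fact~\ref{fact:max}, $f_k$ is a maxface with the data \eqref{eq:data} for
$c=c(0)$.

\subsection{Reduction for even $k$}
For odd $k$, we set $M_k:=M$.

For even $k$, the map $\kappa^n(u,v)=(-u,-v)$ is an involution without
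fixed points on $M$, and it preserves $G$, $\eta$ and each of $E_\pm$.
Since $D^n=e_0$, \eqref{eq:sym} shows that
$f_{k,t}\circ\kappa^n=f_{k,t}$. Hence $f_{k,t}$ and $f_k$ descend to
$M_k:=M/\langle\kappa^n\rangle$, where we denote them by the same symbols.
This quotient has two ends and Euler characteristic $\chi(M)/2=-k$, so its
genus is $k/2$.

On each end of $M_k$, the map $G$ is a covering of $\{|G|>c\}$, of degree
$k$ for odd $k$ and $k/2$ for even $k$. In particular, \emph{$G$ is a
coordinate on each end of $M_1$ and of $M_2$.}

\section{Proof of the first part of Theorem~\ref{thm:main}}
\label{sec:first}

\subsection{Completeness and embeddedness}
On an end, $o(1)$ will denote a function which tends to zero as
$|u|\to\infty$, \emph{together with its first derivatives with respect to
$\log|u|$ and $\arg u$}. Examples are the negative powers of $|u|$ and the
holomorphic functions vanishing at $u=\infty$. Sums, products and complex
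conjugates of such functions are again $o(1)$.

The following criterion will be applied to both $f_k$ and $f_{k,t}$.

\begin{lemma}\label{lem:embedded}
Let $k=1$ or $2$. A smooth map $f\colon M_k\to\R^4_1$ is embedded in the
wider sense if
\begin{enumerate}
\item on each end, $x_1+ix_2=b\,G|G|^{2\lambda}(1+o(1))$ for some constants
      $b\neq0$ and $\lambda\in(-1/2,1/2)$, and
\item $x_0-x_3$ has different limits in $[-\infty,\infty]$ at the two ends.
\end{enumerate}
\end{lemma}
\begin{proof}
Writing $G=e^s$, we identify an end with a right half-plane modulo
$2\pi i$. By (1), for large $\Re s$,
\[
 x_1+ix_2=b\,e^{s+\psi(s)},\qquad \psi(s)=2\lambda\Re s+o(1),
\]
where $\psi$ has period $2\pi i$. On a smaller half-plane,
$\sup\|d\psi\|<1$. There $s\mapsto s+\psi(s)$ is an injective immersion
commuting with translation by $2\pi i$. So $x_1+ix_2$ is an injective
immersion near each puncture, and it tends to infinity. By (2), small
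neighborhoods of the two punctures have disjoint images. Thus $f$ is
proper, and it is an injective immersion outside a compact set $K$. Hence
it is an embedding over the complement of $f(K)$.
\end{proof}

\begin{proposition}\label{prop:max-ends}
The maxface $f_k$ is complete, and it is embedded if $k=1$ or $2$.
\end{proposition}
\begin{proof}
By Fact~\ref{fact:max} and \eqref{eq:height},
$ds^2=|G|^2(1+o(1))\,|du/u|^2$ on $E_\pm$. This exceeds $|du/u|^2$ for
large $|u|$, so $f_k$ is complete. Again by \eqref{eq:height}, the forms
$\eta$ and $G^2\eta\mp dG/k$ on $E_\pm$ are holomorphic at $u=\infty$.
Integrating \eqref{eq:weier}, we get
\[
 x_1+ix_2=\pm\frac{G}{k}\,(1+o(1)),\qquad x_0=\pm2\log|u|+O(1),
 \qquad x_3=0 .
\]
For $k=1,2$, Lemma~\ref{lem:embedded} now applies with $\lambda=0$.
\end{proof}

\subsection{Swallowtails and cuspidal cross caps}

\begin{proposition}\label{prop:sing}
The maxface $f_k\colon M_k\to\R^3_1$ has $4n$ swallowtails and $4n$
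cuspidal cross caps for odd $k$, and $2n$ of each for even $k$. Its
remaining singular points are cuspidal edges.
\end{proposition}
\begin{proof}
Set $y:=u^{-2n}$. By \eqref{eq:data}, the functions in
Fact~\ref{fact:sing} satisfy
\[
 \alpha=-\frac{ikv}{u^n},\qquad \alpha^2=k^2(1-y),\qquad
 \alpha\beta=\frac{u}{2k}\,\frac{d(\alpha^2)}{du}=kny .
\]
The singular set in $M$ lies over the circle $|u|=c(0)^{-1/k}<1$, so
$|y|>1$ on it. There are three cases.
\begin{itemize}
\item If $y\notin\R$, then $\alpha^2\notin\R$, and the point is a cuspidal
      edge.
\item If $y<-1$, then $\alpha,\beta\in\R\setminus\{0\}$, and the point is a
      swallowtail.
\item If $y>1$, then $\alpha,\beta\in i\R\setminus\{0\}$, and the point is
      a cuspidal cross cap.
\end{itemize}
Each of the last two cases occurs for $2n$ values of $u$ on the circle, and
hence at $4n$ points of $M$. For even $k$, these points are identified in
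pairs in $M_k$.
\end{proof}

In particular, $f_1$ has eight swallowtails and $f_2$ has six, so they are
not congruent. This proves the first part of Theorem~\ref{thm:main}.

\section{Proof of the second part of Theorem~\ref{thm:main}}
\label{sec:second}

\subsection{Asymptotic behavior of the ends}
To the end $E_\pm$ we assign the number $\tau:=\pm t/k$ and the root
\[
 \lambda=\lambda_\pm:=\frac{-1+\sqrt{1-4\tau}}{2}
 \qquad\text{of}\qquad \lambda^2+\lambda+\tau=0 .
\]
We decrease $\varepsilon$ so that, for $0<|t|<\varepsilon$, the numbers
$\lambda_\pm$ are real and
\begin{equation}\label{eq:small}
 0<2k|\lambda_\pm|<1 .
\end{equation}
Note that $\lambda_+$ and $\lambda_-$ have opposite signs. Fix such a $t$,
and write $f:=f_{k,t}=Fe_3F^*$, where $F$ is an $\SL_2\C$-valued solution
of \eqref{eq:ode} on the universal cover of $M$. Set $\Delta:=\diag(G,1)$.

\begin{lemma}\label{lem:asymp}
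For each end there is a constant $h\in\R\setminus\{0\}$ such that
\begin{equation}\label{eq:asymp}
 f=h\,|G|^{2\lambda}\,\Delta\left[
   \begin{pmatrix}\lambda^2&\lambda(\lambda+1)\\
                  \lambda(\lambda+1)&(\lambda+1)^2\end{pmatrix}
   +o(1)\right]\Delta^* .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:psi} and \eqref{eq:ode}, $Y:=\Delta^{-1}F$ satisfies
\[
 dY=\left[\,t\begin{pmatrix}1&-1\\1&-1\end{pmatrix}G\eta
     -\begin{pmatrix}k&0\\0&0\end{pmatrix}\frac{du}{u}\right]Y .
\]
By \eqref{eq:height}, this has the form $u\,dY/du=RY$, where $R$ is
holomorphic at $\infty$ and
\[
 R(\infty)=k\begin{pmatrix}\tau-1&-\tau\\ \tau&-\tau\end{pmatrix}.
\]
The eigenvalues of $R(\infty)$ are $k\lambda$ and $-k(1+\lambda)$, and
$(\lambda,\lambda+1)^T$ is an eigenvector for the first. Their difference
$k+2k\lambda$ is not an integer, by \eqref{eq:small}. So
Fact~\ref{fact:frob} gives
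\[
 Y=U\Lambda C,\qquad \Lambda:=\diag(G^{\lambda},G^{-1-\lambda}),
\]
where $C$ is a constant invertible matrix, $U$ is holomorphic and
invertible at $\infty$, and the first column of $U(\infty)$ is
$(\lambda,\lambda+1)^T$. With $H:=Ce_3C^*$, we obtain
\begin{equation}\label{eq:factor}
 f=\Delta U\,(\Lambda H\Lambda^*)\,U^*\Delta^* .
\end{equation}

Since $f$, $\Delta$ and $U$ are single-valued on the end, so is
$\Lambda H\Lambda^*$. One turn of $u$ multiplies its upper right entry by
$e^{4\pi ik\lambda}$, which differs from $1$ by \eqref{eq:small}. Hence the
invertible Hermitian matrix $H$ is diagonal, say $H=\diag(h,h')$. As
$\lambda>-1/2$,
\[
 \Lambda H\Lambda^*=\diag\bigl(h|G|^{2\lambda},\,h'|G|^{-2-2\lambda}\bigr)
   =h|G|^{2\lambda}\diag\bigl(1,o(1)\bigr).
\]
Substituting this into \eqref{eq:factor} gives \eqref{eq:asymp}.
\end{proof}

\subsection{Completeness and embeddedness}

\begin{proposition}\label{prop:cmc-ends}
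For $0<|t|<\varepsilon$, the map $f_{k,t}\colon M_k\to S^3_1$ is a complete
\cmcone{} face, and it is embedded if $k=1$ or $2$.
\end{proposition}
\begin{proof}
We first compute the induced metric. With the row vector $\ell:=(1,-G)$,
we have $\Psi=\eta\,(G,1)^T\ell$. So \eqref{eq:df} becomes
\[
 df=\xi_1\xi_2^*+\xi_2\xi_1^*
   =(\xi_1,\xi_2)\begin{pmatrix}0&1\\1&0\end{pmatrix}(\xi_1,\xi_2)^*,
 \qquad \xi_1:=t\eta\begin{pmatrix}G\\1\end{pmatrix},\quad \xi_2:=f\ell^* .
\]
Therefore
\[
 ds^2=-\det df=|\det(\xi_1,\xi_2)|^2=t^2(\ell f\ell^*)^2|\eta|^2 .
\]
Since $\ell\Delta=G\,(1,-1)$, \eqref{eq:asymp} gives
$\ell f\ell^*=h|G|^{2+2\lambda}(1+o(1))$. By \eqref{eq:height}, on each end
\[
 ds^2=t^2h^2\,|G|^{2+4\lambda}(1+o(1))\left|\frac{du}{u}\right|^2 ,
\]
and this exceeds $|du/u|^2$ for large $|u|$. In particular, $ds^2$ is not
identically zero. Also, $dF=t\Psi F$ has zero determinant and vanishes
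nowhere. Thus $f$ is a \cmcone{} face by Fact~\ref{fact:cmc}, and the lower
bound for $ds^2$ shows that it is complete.

The second column of \eqref{eq:asymp} reads
\begin{align*}
 x_1+ix_2&=h\lambda(\lambda+1)\,G|G|^{2\lambda}(1+o(1)),\\
 x_0-x_3&=h(\lambda+1)^2\,|G|^{2\lambda}(1+o(1)).
\end{align*}
Since $\lambda_+\lambda_-<0$, the function $x_0-x_3$ tends to $0$ at one
end and to $+\infty$ or $-\infty$ at the other. By \eqref{eq:small} and
Lemma~\ref{lem:embedded}, $f$ is embedded if $k=1$ or $2$.
\end{proof}

By \eqref{eq:fk}, these \cmcone{} faces deform $f_k$ in the required sense.
This completes the proof of Theorem~\ref{thm:main}.

\appendix
\section{Comparison with the original Weierstrass data}

In \cite[Section 3]{FRUYY}, the maxfaces are given by the data
\[
 G_0=c_k\frac{w}{z},\qquad \eta_0=\frac{dz}{w}
\]
on the Riemann surface of $w^n=z(z^2-1)^k$, punctured at $z=0$ and
$z=\infty$. Here $c_k>0$ is chosen so that the periods vanish. Take
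$b\in\C$ with $b^n=(2i)^k$, and set
\[
 z:=v+iu^n,\qquad w:=bzu^k\qquad\text{on }M .
\]
Then $1/z=v-iu^n$, so $z^2-1=2izu^n$ and $w^n=z(z^2-1)^k$. The inverse
substitution is $u=b(z^2-1)/(2iw)$, $v=(z+1/z)/2$. Thus the two punctured
Riemann surfaces are the same. For even $k$, $\kappa^n$ becomes the
involution $(z,w)\mapsto(-z,-w)$ used in \cite{FRUYY}.

Since $dz/z=inu^k\,du/v$, we find
\[
 G_0=e^{i\theta}G,\qquad \eta_0=nc_k\,e^{-i\theta}\eta
 \qquad(\theta:=\arg b),
\]
where $(G,\eta)$ are the data \eqref{eq:data} with $c=c_k|b|$. The integral
of $G^2\eta+\bar\eta$ around the real oval is $2i\bigl(cA(0)-B(0)/c\bigr)$,
so the vanishing of the periods forces $c=c(0)$. By \eqref{eq:weier}, our
$f_k$ is therefore the maxface of \cite{FRUYY}, up to a homothety and an
isometry of $\R^3_1$.

\end{document}
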